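\documentclass[11pt]{article}

\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{algorithm}
\usepackage{algpseudocode}

\newcommand{\Input}{\item[\textbf{Input:}]}
\newcommand{\Output}{\item[\textbf{Output:}]}

\newtheorem{definition}{Definition}[section]
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}

\newcommand{\bemph}[1]{\textbf{\boldmath #1}}
\newcommand{\NP}{\ensuremath{\mathsf{NP}}}
\newcommand{\mstsp}{\ensuremath{\Delta\text{-STSP}}}
\newcommand{\gastsp}{\ensuremath{\Delta(\gamma)\text{-STSP}}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\avg}[1]{\langle #1\rangle}

\title{A $(\gamma+\frac12+\varepsilon)$-Approximation for Multi-Criteria
Traveling~Salesman~Problems with $\gamma$-Triangle Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

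\begin{document}
\maketitle

\begin{abstract}
We study the symmetric traveling salesman problem with $k$ weight functions,
each of which satisfies $\gamma$-triangle inequality. For every fixed
$\gamma\in[\frac12,1)$ and $\varepsilon>0$, we give a deterministic algorithm
that computes a $(\gamma+\frac12+\varepsilon)$-approximate Pareto curve. This
improves the ratio
$\min\{1+\gamma,\frac{2\gamma^2}{2\gamma^2-2\gamma+1}\}+\varepsilon$ of Manthey
and Ram, as well as both of their randomized ratios, for all
$\gamma\in(\frac12,1)$.

The number of criteria need not be constant. The running time is $2^{O(k)}$
times a polynomial whose degree does not depend on $k$. If a budget is
prescribed for each criterion, then we achieve the same ratio in polynomial
time for up to $\exp(n^{1/4})$ criteria on $n$ vertices. For this statement,
the range of $\gamma$ is best possible: for $\gamma=1$ and at most $n$
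criteria, achieving any constant ratio is \NP-hard.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%

A round trip can be judged by its length, by its duration, and by its price,
and the best trip in one respect may be poor in another. In
\emph{multi-criteria optimization}, we therefore ask for a set of solutions
that represents all reasonable compromises, a \emph{Pareto curve}. For the
\emph{traveling salesman problem} (TSP), which is \NP-hard already with one
criterion, we can only expect to compute such a set approximately.

The classical approximation algorithms for the TSP repeatedly pick the lighter
of two alternatives, for instance of two matchings or of two ways to take a
shortcut. With several criteria, neither alternative has to be lighter, and the
known ratios are considerably worse than for a single criterion. In this paper,
we show how to balance such decisions among all criteria if the edge weights
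satisfy a strengthened triangle inequality.

\subsection{Preliminaries}

\paragraph{Graphs and Optimization Problems.}

Throughout, $G=(V,E)$ is an undirected complete graph with $n\ge3$ vertices,
and $[k]=\{1,\dots,k\}$. For $S\subseteq V$, let $E(S)$ be the set of edges
inside $S$, and let $\delta(S)$ be the set of edges leaving $S$. For a vector
$z$ indexed by edges, we write $z(A)=\sum_{e\in A}z_e$, and for edge weights
$w$, we write $w(z)=\sum_e w(e)z_e$. Sets and multisets of edges are identified
with their incidence vectors.

Nonnegative rational edge weights $w$ satisfy \bemph{$\gamma$-triangle
inequality} if $w(uv)\le\gamma\cdot(w(uu')+w(u'v))$ for all distinct vertices
$u,u',v$. The problem of finding a light Hamiltonian cycle for such weights is
called \bemph{\gastsp}. The case $\gamma=1$ is metric TSP, or \bemph{\mstsp}.

The \bemph{subtour polytope} consists of all $x\in[0,1]^E$ with
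$x(\delta(v))=2$ for all $v\in V$ and $x(\delta(S))\ge2$ for all
$\emptyset\ne S\subsetneq V$. It contains all Hamiltonian cycles, and linear
programs over it can be solved in polynomial time. For standard facts about
this polytope, the spanning tree polytope, and the perfect matching polytope,
we refer to Schrijver~\cite{Schrijver}.

\paragraph{Multi-Criteria Optimization.}

An instance of $k$-criteria \gastsp\ has weight functions $w_1,\dots,w_k$, all
satisfying $\gamma$-triangle inequality. A set $\mathcal P$ of Hamiltonian
cycles is a \bemph{$\beta$-approximate Pareto curve} if, for every Hamiltonian
cycle $H'$, some $H\in\mathcal P$ has $w_i(H)\le\beta\, w_i(H')$ for all
$i\in[k]$.

In the \bemph{budgeted version}, the input also contains numbers
$b_1,\dots,b_k$. If some Hamiltonian cycle $H'$ has $w_i(H')\le b_i$ for all
$i$, then a $\beta$-approximation algorithm must find a Hamiltonian cycle $H$
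with $w_i(H)\le\beta\, b_i$ for all $i$.

We use two standard tools for balancing many objectives. The first is
Hoeffding's inequality with a union bound, derandomized by pessimistic
estimators. The second is the regret bound of the multiplicative weights
method.

\begin{lemma}[cf.\ Raghavan~\cite{Raghavan}]
\label{lem:select}
Let $X_1,\dots,X_m$ be independent random variables with explicitly given
finite distributions. Consider $D$ sums $\sum_j g_{ij}(X_j)$, $i\in[D]$, with
$|g_{ij}|\le c_j$. In deterministic polynomial time, we can find values of the
$X_j$ such that every sum is within $O\bigl((\ln(2D)\sum_jc_j^2)^{1/2}\bigr)$
of its expectation.
\end{lemma}

\begin{lemma}[cf.\ Arora et al.~\cite{AHK}]
\label{lem:mw}
Let vectors $g_1,\dots,g_B\in[-c,c]^k$ be revealed one after the other, where
$B\ge4\ln(2k)$. Before $g_j$ is revealed, we can compute a probability vector
$\lambda_j$ on $[k]$ in deterministic polynomial time such that
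\[
\max_{i\in[k]}\sum_j g_j(i)\le\sum_j\lambda_j\cdot g_j
+O\bigl(c\sqrt{B\ln(2k)}\bigr).
\]
The vector $g_j$ may depend on $\lambda_1,\dots,\lambda_j$.
\end{lemma}

\subsection{Previous Results}

Manthey and Ram~\cite{MR} considered \gastsp\ with a fixed number of criteria.
By doubling spanning trees, they obtained the deterministic ratio
$\min\{1+\gamma,\frac{2\gamma^2}{2\gamma^2-2\gamma+1}\}+\varepsilon$. They also
gave randomized algorithms with ratios
$\frac{2\gamma^3+2\gamma^2}{3\gamma^2-2\gamma+1}+\varepsilon$ and, for
$\gamma<1$, $\frac{1+\gamma}{1+3\gamma-4\gamma^2}+\varepsilon$. We know of no
better published ratios for $k\ge2$ and $\gamma<1$. For two-criteria \mstsp,
Gla{\ss}er et al.~\cite{GRW} gave a deterministic $2$-approximation and
randomized algorithms that lower the ratio to about $3/2$ in one of the two
criteria. Manthey~\cite{Manthey} treated asymmetric and maximization variants.

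For a single criterion, Christofides~\cite{Christofides} and
Serdyukov~\cite{Serdyukov} achieved ratio $3/2$ for \mstsp.
Wolsey~\cite{Wolsey} showed that this ratio holds relative to the subtour
polytope, and Karlin et al.~\cite{KKO} reduced it by a tiny constant. For
\gastsp, B\"ockenhauer et al.~\cite{BHKSU} obtained
$\min\{\frac{3\gamma^2}{3\gamma^2-2\gamma+1},\frac{2-\gamma}{3-3\gamma}\}$.
Very recently, Liu et al.~\cite{LSZ} gave improved approximation and hardness
bounds for this single-criterion problem. We do not use their results, and we
make no claim to improve on them for $k=1$. For $\gamma\ge1$,
M\"omke~\cite{Moemke} used Eulerian graphs of maximum degree four and of weight
at most $3/2$ times the optimum. Graphs of this kind also appear in our
algorithm.

Network problems with an unbounded number of arbitrary weight functions are
often hard to approximate; see Kasperski and Zieli\'nski~\cite{KZ} and Taziki
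and Vakilian~\cite{TV}. In our setting, every weight function has to be a
metric.

\subsection{Our Results}

Let $\gamma\in[\frac12,1)$ and $\varepsilon>0$ be fixed. Our main result is a
deterministic algorithm that computes
$(\gamma+\frac12+\varepsilon)$-approximate Pareto curves for $k$-criteria
\gastsp\ in time $2^{O(k)}$ times a polynomial in the input size
(Theorem~\ref{thm:pareto}). For all $\gamma\in(\frac12,1)$, the number
$\gamma+\frac12$ is smaller than each of the ratios of Manthey and Ram. It is
even smaller than the single-criterion ratio of B\"ockenhauer et al.\
(Table~\ref{tab:ratios} and Section~\ref{ssec:compare}). Unlike in~\cite{MR},
the degree of our polynomial depends on $\gamma$ and $\varepsilon$, and
$\gamma=1$ is not covered.

\begin{table}[t]
\centering
\begin{tabular}{|l|c|c|c|c|c|}\hline
\textbf{Reference}&\textbf{Criteria}&$\gamma=0.6$&$0.7$&$0.8$&$0.9$\\\hline
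Manthey, Ram~\cite{MR}, deterministic&$k$&1.385&1.690&1.800&1.900\\\hline
Manthey, Ram~\cite{MR}, randomized&$k$&1.176&1.491&1.745&1.888\\\hline
B\"ockenhauer et al.~\cite{BHKSU}&$1$&1.167&1.374&1.455&1.491\\\hline
Theorem~\ref{thm:pareto}, deterministic&$k$&1.100&1.200&1.300&1.400\\\hline
\end{tabular}
\caption{Ratios for \gastsp, without the additive $\varepsilon$.}
\label{tab:ratios}
\end{table}

For the budgeted version, we obtain the same ratio in polynomial time whenever
$k\le\exp(n^{1/4})$ (Corollary~\ref{cor:budget}). One might hope that this
extends to $\gamma=1$, at least with some constant ratio. We show that it does
not, unless $\mathsf P=\NP$ (Theorem~\ref{thm:hard}). Thus, with polynomially
many criteria, a ratio below $3/2$ is achievable for every $\gamma<1$, while no
constant is achievable for $\gamma=1$.

The algorithm rounds a point of the subtour polytope. It rests on an estimate
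for shortcuts (Section~\ref{sec:shortcuts}) and on a procedure that finds a
connected graph of maximum degree three while controlling many nonlinear
objectives (Section~\ref{sec:rounding}). These are combined in
Section~\ref{sec:algo}, and the hardness result is proved in
Section~\ref{sec:hard}.

%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Taking Shortcuts}
\label{sec:shortcuts}
%%%%%%%%%%%%%%%%%%%%%%%%%%

We need the following bounds on the spread of the edge weights.

\begin{lemma}[B\"ockenhauer et al.~\cite{BHKSU}]
\label{lem:spread}
Let $w$ satisfy $\gamma$-triangle inequality with $\gamma\in[\frac12,1)$, and
let $R=\frac{2\gamma^2}{1-\gamma}$. Then $w(e')\le R\,w(e)$ for all edges
$e,e'$. If $e$ and $e'$ share an endpoint, then
$(1-\gamma)w(e')\le\gamma w(e)$.
\end{lemma}

Let $F$ be a connected loopless multigraph on $V$ with even degrees, and fix an
Eulerian tour of $F$. A \bemph{visit} of $v$ is a pair of consecutive edges by
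which the tour enters and leaves $v$. If we select one visit $P_v$ of every
vertex $v$ and skip all other visits, then we obtain a Hamiltonian cycle $H$.

\begin{lemma}
\label{lem:shortcut}
If $w$ satisfies $\gamma$-triangle inequality with $\gamma\in[\frac12,1)$, then
\[
w(H)\le(2\gamma-1)\cdot w(F)+(1-\gamma)\cdot\sum_{v\in V}w(P_v).
\]
\end{lemma}

\begin{proof}
Let $v_0,\dots,v_\ell$ be the walk between two consecutive selected visits, and
let $e_j=v_{j-1}v_j$. We put $w(vv)=0$ and
\[
U_j=(2\gamma-1)\sum_{i=1}^jw(e_i)+(1-\gamma)\bigl(w(e_1)+w(e_j)\bigr).
\]
We show by induction that $U_j\ge w(e_j)$ and $U_j\ge w(v_0v_j)$. This holds
for $j=1$ since $U_1=w(e_1)$. If it holds for $j$, then
\[
U_{j+1}=U_j-(1-\gamma)w(e_j)+\gamma w(e_{j+1})
\ge\gamma\bigl(U_j+w(e_{j+1})\bigr).
\]
By Lemma~\ref{lem:spread}, we have
$\gamma U_j\ge\gamma w(e_j)\ge(1-\gamma)w(e_{j+1})$, so
$U_{j+1}\ge w(e_{j+1})$. This also gives $U_{j+1}\ge w(v_0v_{j+1})$ if
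$v_0\in\{v_j,v_{j+1}\}$. Otherwise, that bound follows from
$U_j\ge w(v_0v_j)$ and $\gamma$-triangle inequality. Summing
$w(v_0v_\ell)\le U_\ell$ over all walks proves the lemma.
\end{proof}

Given $x$ in the subtour polytope, we will achieve $w(F)\le\frac32w(x)$ and
$\sum_vw(P_v)\le2w(x)$ for all criteria, up to small errors. This yields the
ratio $\frac32(2\gamma-1)+2(1-\gamma)=\gamma+\frac12$. The second inequality is
the difficult one.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Connected Subgraphs and Matchings}
\label{sec:rounding}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section and the next, $L\ge4$ is a fixed integer, and $n$ is
sufficiently large in terms of $L$. We write $X\lesssim Y$ if
\[
X\le Y+O(n/\sqrt L)+o(n).
\]
Here, the constant in the $O$-term is absolute, and the $o$-term is a function
of $n$ and $L$ only. A family of $D$ objects is \bemph{small} if
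$\ln D\le2L^2n^{1/4}$. Running times are polynomial in $n$, $D$, and the length
of the numbers involved.

\subsection{Connected Subgraphs of Maximum Degree Three}

The contribution of a vertex to the bound of Lemma~\ref{lem:shortcut} is not a
linear function of its edges. The following definition describes the objectives
that we can handle.

\begin{definition}
\label{def:test}
A \bemph{test} consists of two functions for every vertex $v$: a function $f_v$
on the subsets of $\delta(v)$ with one, two, or three elements, and an affine
function $\ell_v$ on $\mathbb R^{\delta(v)}$. The values of $f_v$ and the
coefficients of $\ell_v$, including its constant term, lie in $[-3,3]$. For all
distinct $e,e',e''\in\delta(v)$, we require
\begin{align}
f_v(\{e,e'\})&\le\ell_v(\{e,e'\}),\label{eq:test1}\\
f_v(\{e\})+f_v(\{e,e',e''\})&\le\ell_v(\{e\})+\ell_v(\{e,e',e''\}).
\label{eq:test2}
\end{align}
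\end{definition}

\begin{lemma}
\label{lem:tree}
Given $x$ in the subtour polytope and a small family of tests, we can compute a
connected spanning subgraph $T$ of $G$ of maximum degree at most three such
that every test satisfies
\[
\sum_vf_v(T\cap\delta(v))\lesssim\sum_v\ell_v(x).
\]
\end{lemma}

The proof drops degree constraints by the rule of Singh and Lau~\cite{SL}, with
a counting argument in the style of Bansal et al.~\cite{BKN}. It controls the
objectives by moving in a subspace of large dimension, as Lovett and
Meka~\cite{LM} and Bansal~\cite{Bansal} do. Bansal obtains such a subspace by
allowing the degree bounds to be exceeded by two. Our analysis can only afford
an excess of one, so we give up the connectivity constraints of large sets
instead.

\begin{proof}
We maintain a vector $z$ with entries in $[0,1]$, a partition of $V$ into
\emph{blocks} of size at most $L$, and a set of \emph{released} vertices.
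Initially, $z=x$, all blocks are singletons, and no vertex is released. The
invariants are the following.
\begin{enumerate}
\item[(I1)] For every block $S$, the restriction of $z$ to $E(S)$ lies in the
spanning tree polytope of $S$, and $z(\delta(S))=2$.
\item[(I2)] Every unreleased vertex $v$ has $z(\delta(v))=2$.
\item[(I3)] Every nonempty union $U$ of blocks with $|U|\le L$ has
$z(\delta(U))\ge2$.
\end{enumerate}
Entries of $z$ that are $0$ or $1$ are never changed. Let $\deg(v)$ be the
number of positive entries at $v$. Whenever an unreleased vertex has
$\deg(v)\le3$, we release it. Whenever (I3) is tight for a union $U$ of at
least two blocks, we merge them. This preserves (I1): by (I3), any $j\ge1$ of
these blocks are joined by edges of total value at most $j-1$, with equality
for all of them together. So these edges form a point of the spanning tree
polytope of $U$ with its blocks contracted.

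The \emph{first phase} lasts as long as there are at least $10n/L$ blocks. Then
we replace the variable of every edge between two blocks by two \emph{copies}
of the same value, each of which belongs to only one endpoint. In the
\emph{second phase}, the copies vary independently, $\delta(v)$ and $\delta(S)$
refer to the copies at $v$ and in $S$, and we abandon (I3) and the merging. We
stop when $z$ is integral in the second phase.

\paragraph{Directions.}
A \emph{direction} is a vector $d$ on the positive variables such that
\begin{enumerate}
\item[(a)] $d(E(X))=0$ for every subset $X$ of a block with $z(E(X))=|X|-1$,
\item[(b)] $d(\delta(v))=0$ for every unreleased $v$,
\item[(c)] $d(\delta(S))=0$ for every block $S$, and
\item[(d)] $d_e=0$ for every variable of value $1$ that is not inside a block.
\end{enumerate}
By the usual uncrossing argument (cf.~\cite{SL}), the equations (a) of a block
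$S$ are spanned by those of a laminar family. Hence, their rank is at most
$|S|-1$. They include $d(E(S))=0$ and $d_e=0$ for all edges of value $1$ inside
$S$. Let $r$ be the dimension of the space of directions. We claim that, until
we stop,
\begin{equation}
\label{eq:dim}
r\ge1,\quad\text{and at most $4Lr$ variables are fractional.}
\end{equation}

For a block $S$, let $u_S$ be its number of unreleased vertices, and let
$\rho_S\ge0$ be the sum of $\deg(v)-z(\delta(v))$ over its released vertices.
By (I1), we have $\sum_{v\in S}z(\delta(v))=2|S|$. Thus, $\rho_S$ is an
integer. Since unreleased vertices have $\deg(v)\ge4$,
\begin{equation}
\label{eq:count}
\frac12\sum_{v\in S}\deg(v)\ge|S|+u_S+\frac{\rho_S}2 .
\end{equation}
The block contributes at most $|S|+u_S$ independent equations to (a)--(c). If
$\rho_S=0$, then all variables at its released vertices are integral. In this
case, (a) and (d) imply
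\begin{equation}
\label{eq:dependent}
d(\delta(S))=\sum_{v\in S\text{ unreleased}}d(\delta(v)).
\end{equation}

In the first phase, there are $\frac12\sum_v\deg(v)$ positive variables. For
every block, either $\rho_S\ge1$, or (c) is redundant by~\eqref{eq:dependent}.
So the left-hand side of~\eqref{eq:count} exceeds the number of equations that
the block needs by at least $1/2$. If an edge of value $1$ joins blocks $S$ and
$S'$, then $z(\delta(S\cup S'))\le2$. As they have not been merged, one of them
has more than $L/2$ vertices. There are at most $2n/L$ such blocks, so (d)
consists of at most $4n/L$ equations. Hence, $r\ge5n/L-4n/L=n/L$. The whole
system has rank at most $3n$, so there are at most $r+3n\le4Lr$ positive
variables.

In the second phase, the system decomposes according to the blocks. Let $S$ be
a block with a fractional variable and with $b\ge2$ positive copies.
By~\eqref{eq:count}, it has at least $|S|+u_S+(\rho_S+b)/2$ positive variables.
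If $b\ge3$, then at most one copy has value $1$, and the rank is at most
$|S|+u_S+1$. If $b=2$, then both copies have value $1$ and (c) is redundant, so
the rank is again at most $|S|+u_S+1$. If $b=2$ and $\rho_S=0$, then the
fractional variable is at an unreleased vertex, and
by~\eqref{eq:dependent} one equation of (b) is redundant as well. In all cases,
the block has a nonzero direction. Its equations have rank at most $2L+1$,
which proves~\eqref{eq:dim}.

\paragraph{Linearizing the tests.}
When $v$ is released, let $\Gamma_v$ be its set of positive variables. For each
test, put $c_v=f_v(\Gamma_v)-\ell_v(\Gamma_v)$ if $|\Gamma_v|=3$.
By~\eqref{eq:test1} and~\eqref{eq:test2},
\begin{equation}
\label{eq:linear}
f_v(X)\le\ell_v(X)+c_v(|X|-2)
\end{equation}
for all nonempty $X\subseteq\Gamma_v$. If $|\Gamma_v|=2$, then both variables
stay at $1$. We put $c_v=0$, and~\eqref{eq:linear} holds for $X=\Gamma_v$. The
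\emph{drift} of the test is
\[
\Delta=\sum_v\bigl(\ell_v(z)-\ell_v(x)\bigr)
+\sum_{v\text{ released}}c_v\bigl(z(\delta(v))-2\bigr).
\]
It is initially $0$ and is not changed by releasing, merging, or creating
copies. Since $|c_v|\le15$, every variable has a coefficient of absolute value
at most $36$ in $\Delta$.

\paragraph{The steps.}
Let $\Delta_1,\dots,\Delta_D$ be the drifts of the tests. We put
$\eta=n^{-1/2}$, $C=4\cdot36^2L$, and
\[
\Psi=\ln\sum_{j=1}^D\exp(\eta\Delta_j)-(C+2)\,\eta^2\|z\|^2 .
\]
Take an orthogonal rational basis $d_1,\dots,d_r$ of the space of directions
whose vectors have Euclidean norms in $[\frac1{2n},\frac1n]$. For each of the
$2r$ vectors $\pm d_h$, the corresponding \emph{step} is its largest multiple,
by a factor of at most $1$, that can be added to $z$ without violating the
invariants or leaving $[0,1]$. This factor is positive because directions
preserve all tight constraints.

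Consider a random step $\sigma$. Given $h$, we choose the sign such that the
conditional mean is $0$. We choose $h$ with a probability inversely
proportional to the conditional mean of $\|\sigma\|^2$. Then $\Ex\sigma=0$, and
$\Ex[\sigma\sigma^{\mathsf T}]$ equals $\Ex\|\sigma\|^2/r$ times the orthogonal
projection onto the space of directions. Let $Y_j$ be the change of $\Delta_j$.
Then $\Ex Y_j=0$, and~\eqref{eq:dim} yields $\Ex Y_j^2\le C\,\Ex\|\sigma\|^2$.
There are at most $n^2$ variables, so $|\eta Y_j|\le36\eta\le1$. By
$e^y\le1+y+y^2$ for $|y|\le1$ and Jensen's inequality, the first term of $\Psi$
grows by at most $C\eta^2\Ex\|\sigma\|^2$ in expectation. The expected growth
of $\|z\|^2$ is $\Ex\|\sigma\|^2$. Therefore, some step $\sigma$ decreases
$\Psi$ by at least $2\eta^2\|\sigma\|^2$. By evaluating $\Psi$ numerically, we
find and take a step that decreases it by at least $\eta^2\|\sigma\|^2$.

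Creating the copies does not increase $\Psi$ either. Thus, $\Psi\le\ln D$
throughout. Since $\|z\|^2\le2n$, we obtain
$\Delta_j\le\sqrt n\,(\ln D+2C+4)=o(n)$ for all $j$.

Let us check the running time. A step with factor $1$ decreases $\Psi$ by at
least $1/(4n^3)$, and $\Psi\ge-O(n)$. Any other step makes a variable integral,
or triggers a merge, or increases the rank of the incidence vectors of the
tight sets $E(X)$ in (a), which stay tight forever. So the number of steps is
polynomial. All constraints concern at most $L$ vertices and can be enumerated.
The basis vectors have polynomial length since (a)--(d) have coefficients $0$
and $1$. Hence, each step multiplies a common denominator of $z$ by a number of
polynomial length, and polynomial precision suffices for evaluating~$\Psi$.

\paragraph{The output.}
In the end, all vertices are released, and every block contains a spanning tree
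and two copies of value $1$. The set $X_v$ of variables of value $1$ at $v$ is
a nonempty subset of $\Gamma_v$. By~\eqref{eq:linear}, every test has
$\sum_vf_v(X_v)\le\sum_v\ell_v(x)+o(n)$. We arrange the blocks, of which there
are at least three, in a cyclic order. Then we replace the second copy of each
block and the first copy of the next block by the edge between their vertices.
The resulting graph $T$ is connected, and $v$ has degree $|X_v|\le3$ in it. We
have $T\cap\delta(v)=X_v$ for all but at most $20n/L$ vertices, and each of
these changes the sum by at most $6$.
\end{proof}

\subsection{Perfect Matchings}

For matchings, we use the merging technique of Arora et al.~\cite{AFK} and
Chekuri et al.~\cite{CVZ}. We include the short proof of the version that we
need.

\begin{lemma}
\label{lem:matching}
Let $y$ lie in the perfect matching polytope of a complete graph with at most
$2n$ nodes. Given a small family of linear functions with coefficients of
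absolute value $O(1)$, we can compute a perfect matching $M$ with
$|c(M)-c(y)|=o(n)$ for every function $c$ of the family.
\end{lemma}

\begin{proof}
Write $y$ as a convex combination of polynomially many perfect matchings. We
merge two of them, $M'$ and $M''$ with coefficients $p'$ and $p''$, into one
with coefficient $p'+p''$ as follows. Let $s=\lceil n^{1/4}\rceil$. The
components of $M'\cup M''$ are edges and cycles. By cutting $O(n/s)$ edges, we
divide them into pieces of at most $s$ nodes. Each piece independently picks
$M'$ with probability $p'/(p'+p'')$ and $M''$ otherwise. Each node proposes its
edge in the matching picked and is charged half of the coefficient of that
edge. The expected total charge is $(p'c(M')+p''c(M''))/(p'+p'')$.
Lemma~\ref{lem:select} finds choices for which all charges deviate from their
expectations by $O(\sqrt{ns\ln(2D)})=O(Ln^{3/4})$.

We keep the edges proposed by both endpoints. The remaining nodes are endpoints
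of cut edges, and we match them arbitrarily, which causes an error of
$O(n^{3/4})$. Merging the matchings in pairs for $O(\log n)$ rounds leaves a
single matching, with a total error of $O(Ln^{3/4}\log n)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Approximations Based on the Subtour Polytope}
\label{sec:algo}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{The Algorithm}

Let $x$ lie in the subtour polytope, and let $k\le\exp(n^{1/4})$. We discard
criteria that are identically zero and scale the others to have maximum edge
weight $1$. By Lemma~\ref{lem:spread}, all weights then lie in $[1/R,1]$.

Let $\W$ be the set of all averages of $L$ of the functions $w_i$, with
repetitions allowed. It contains $w_1,\dots,w_k$ and has at most $k^L$
elements. We will use twice that the average of $L$ independent samples of a
random variable with values in $[0,1]$ has an expected distance of at most
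$1/\sqrt L$ from the mean.

Algorithm~\ref{algo:main} gives the outline. Its first three lines are
explained in the next three subsections.

\begin{algorithm}[t]
\begin{algorithmic}[1]
\Input complete graph $G$; weight functions $w_1,\dots,w_k$; a point $x$ of the
subtour polytope
\Output a Hamiltonian cycle $H$
\State compute a connected graph $T$ of maximum degree at most three and a
split $\alpha_v$ of every vertex $v$ (Lemma~\ref{lem:splits})
\State from a matching on the split vertices, compute a multiset $J$ of edges
such that $F=T+J$ has degrees two and four, and an Eulerian tour of $F$
(Lemma~\ref{lem:join})
\State select a visit $P_v$ of every vertex $v$, reversing parts of the tour if
necessary (Lemma~\ref{lem:visits})
\State obtain $H$ by skipping all other visits
\end{algorithmic}
\caption{Rounding for multi-criteria \gastsp.}
\label{algo:main}
\end{algorithm}

\subsection{Choosing the Connected Subgraph}

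A \bemph{split} of a vertex $v$ is a vector $\alpha\in\mathbb R^{\delta(v)}$
with $0\le\alpha_e\le x_e$ and $\alpha(\delta(v))=1$. It divides the fractional
edges at $v$ into two halves. Fix $v$, a split $\alpha$, a function $w\in\W$,
and a threshold $\theta\in[0,1)$. We call the edges of
$A=\{e\in\delta(v)\mid w(e)\le\theta\}$ \emph{light} and put
\[
q=x(A)/2,\qquad a=\alpha(A),\qquad\text{so that }0\le a\le\min\{1,2q\}.
\]
The weight of a pair of edges at $v$ is the integral over $\theta$ of two minus
its number of light edges. Similarly,
\begin{equation}
\label{eq:layer}
\sum_{e\in\delta(v)}x_ew(e)=\int_0^1(2-2q)\,d\theta .
\end{equation}
We thus want the selected visit to contain $2q$ light edges on average.

Suppose that $T$ has $d$ edges at $v$, of which $m$ are light. In
Section~\ref{ssec:join}, we show that we can count on $K(d,m)$ light edges,
where $K$ is defined by the following table.
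\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|cccc}
K(d,m)&m=0&m=1&m=2&m=3\\\hline
d=1&q&1+q\\
d=2,\ q\le\frac12&q-\frac a4&1&\frac74\\
d=2,\ q>\frac12&\frac q2&\frac34+\frac q2&\frac32+\frac q2\\
d=3&q&1&1+q&2
\end{array}
\]
Accordingly, for $X\subseteq\delta(v)$ with $1\le|X|\le3$, we define
\[
f_v^w(X,\alpha)=\int_0^1\bigl(2-K(|X|,|X\cap A|)\bigr)\,d\theta .
\]
The integrand is piecewise constant, so the integral is a finite sum. We
compare $K$ with an affine function $\psi$ and a correction term $\kappa\ge0$:
\begin{align*}
\psi(m)&=q+\frac m2+\frac{a(m-1)}4,&\kappa&=\frac{1-2q}4
&&\text{if }q\le\tfrac12,\\
\psi(m)&=\frac q2+\frac{3m}4,&\kappa&=0&&\text{if }q>\tfrac12 .
\end{align*}

\begin{lemma}
\label{lem:local}
We have $\psi(2q)+\kappa a=2q$. Furthermore,
\begin{align}
K(2,m)&\ge\psi(m)+\kappa\min\{m,1\}&&\text{for }m\in\{0,1,2\},
\label{eq:local1}\\
K(1,i)+K(3,m)&\ge\psi(i)+\psi(m)+2\kappa i
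&&\text{for }i\in\{0,1\},\ i\le m\le i+2.\label{eq:local2}
\end{align}
\end{lemma}

\begin{proof}
The equation follows by substitution. The differences between the two sides
of~\eqref{eq:local1} are $0$, $\frac{1-2q}4$, and $\frac{2-2q-a}4$ for
$m=0,1,2$ if $q\le\frac12$. They are all $0$ if $q>\frac12$.
For~\eqref{eq:local2}, the differences are as follows.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|cccccc}
(i,m)&(0,0)&(0,1)&(0,2)&(1,1)&(1,2)&(1,3)\\\hline
q\le\frac12&\frac a2&\frac12-q+\frac a4&0&\frac12&q-\frac a4&\frac{1-a}2\\
q>\frac12&q&\frac14&q-\frac12&\frac12&q-\frac14&0
\end{array}
\]
All differences are nonnegative because $0\le a\le\min\{1,2q\}$.
\end{proof}

\begin{lemma}
\label{lem:splits}
We can compute a connected spanning subgraph $T$ of maximum degree at most
three and splits $(\alpha_v)_{v\in V}$ such that, for all $w\in\W$,
\[
w(T)\lesssim w(x)\qquad\text{and}\qquad
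\sum_vf_v^w(T\cap\delta(v),\alpha_v)\lesssim2w(x).
\]
\end{lemma}

\begin{proof}
We first construct splits and a test for every $L$-tuple of functions from
$\W$. Afterwards, we use the minimax theorem to find splits that serve all of
$\W$.

Fix a tuple and a vertex $v$. Let $\avg{\cdot}$ denote the integral over
$\theta\in[0,1)$, averaged over the functions $w$ of the tuple. For
$e\in\delta(v)$, let $g(e)=\avg{\kappa\cdot\mathbf 1[e\in A]}\in[0,\frac14]$.
This does not depend on a split. We obtain a split $\alpha$ by filling the
edges up to $x_e$ in order of nondecreasing $g$ until the total is $1$. Let
$\tau$ be the value of $g$ on the last edge used, and let
$h(e)=\max\{\tau-g(e),0\}$. Then
\begin{equation}
\label{eq:dual}
\avg{\kappa a}=\sum_{e\in\delta(v)}\alpha_eg(e)
=\tau-\sum_{e\in\delta(v)}x_eh(e).
\end{equation}
Using this split, we define
\[
f_v(X)=\avg{2-K(|X|,|X\cap A|)},\qquad
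\ell_v(z)=\avg{2-\psi(z(A))}-\tau+\sum_{e\in\delta(v)}h(e)z_e .
\]
All values and coefficients lie in $[-3,3]$. Whenever $e\in X$, the
inequalities $h\ge0$ and $h(e)-\tau\ge-g(e)$ give
\[
\ell_v(X)\ge\avg{2-\psi(|X\cap A|)-\kappa\cdot\mathbf 1[e\in A]}.
\]
For $X=\{e,e'\}$, this and~\eqref{eq:local1} imply~\eqref{eq:test1}. Adding it
up for $X=\{e\}$ and $X=\{e,e',e''\}$ and applying~\eqref{eq:local2} with
$i=\mathbf 1[e\in A]$, we get~\eqref{eq:test2}. So we have defined a test.
By~\eqref{eq:dual} and Lemma~\ref{lem:local},
$\ell_v(x)=\avg{2-\psi(2q)-\kappa a}=\avg{2-2q}$. By~\eqref{eq:layer},
$\sum_v\ell_v(x)$ is therefore the average of $2w(x)$ over the tuple.

For every $w\in\W$, we add the test with $f_v(X)=\ell_v(X)=w(X)/2$. There are
at most $k^{L^2}+k^L$ tests, which is a small family. Let $T$ be the graph of
Lemma~\ref{lem:tree}. Then $w(T)\lesssim w(x)$ for all $w\in\W$. For a
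collection $\boldsymbol\alpha=(\alpha_v)_{v\in V}$ of splits, put
\[
\Phi(w,\boldsymbol\alpha)=\sum_vf_v^w(T\cap\delta(v),\alpha_v)-2w(x).
\]
For every tuple, there is an $\boldsymbol\alpha$ such that the average of
$\Phi(w,\boldsymbol\alpha)$ over the tuple is $\lesssim0$.

The function $\Phi(w,\cdot)$ is affine. Its constant term lies in $[-2n,2n]$,
and its other coefficients lie in $[0,\frac14]$. Let $\mu$ be any distribution
on $\W$, and draw a tuple of $L$ independent samples from $\mu$. The entries of
$\boldsymbol\alpha$ are bounded by the corresponding entries of $x$, and these
bounds sum to $2n$. Comparing coefficients, we see that the maximum over all
$\boldsymbol\alpha$ of the distance between the average over the tuple and
$\Ex_{w\sim\mu}\Phi(w,\boldsymbol\alpha)$ has expectation $O(n/\sqrt L)$.
Hence, $\min_{\boldsymbol\alpha}\Ex_{w\sim\mu}\Phi(w,\boldsymbol\alpha)
\lesssim0$ for every $\mu$. By the minimax theorem,
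$\min_{\boldsymbol\alpha}\max_{w\in\W}\Phi(w,\boldsymbol\alpha)\lesssim0$. We
find a minimizer by linear programming.
\end{proof}

\subsection{Correcting the Parities}
\label{ssec:join}

We form an auxiliary complete graph. A vertex $v$ of odd degree in $T$ is
represented by one node, which has share $1$ of every edge at $v$. A vertex $v$
of degree two is represented by nodes $v^1$ and $v^2$. Their shares of an edge
$e\in\delta(v)$ with $x_e>0$ are $(\alpha_v)_e/x_e$ and $1-(\alpha_v)_e/x_e$,
respectively. For nodes of different vertices $u$ and $v$, let $y$ on the edge
between them be $x_{uv}/2$ times the product of their shares of $uv$. Finally,
let $y_{v^1v^2}=1/2$.

\begin{lemma}
\label{lem:polytope}
The vector $y$ lies in the perfect matching polytope.
\end{lemma}

\begin{proof}
The number of nodes is even, and every node has $y$-degree $1$. By Edmonds'
description of the polytope, it suffices to show that every cut has value at
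least $1$. If a cut separates $v^1$ from $v^2$, we move the one on the larger
side (on either side in case of a tie) to the other side. Both sides remain
nonempty. The cut loses the edge $v^1v^2$ of value $1/2$ and gains at most
$1/2$. By repeating this, we reach a cut that corresponds to a set
$\emptyset\ne S\subsetneq V$. Its value is $x(\delta(S))/2\ge1$.
\end{proof}

A perfect matching $M$ of the nodes yields a multiset $J$ of edges of $G$ if we
ignore the edges $v^1v^2$. Vertices of odd degree in $T$ have degree one in
$J$. The others have degree zero or two in $J$, and in the latter case we call
them \emph{passed}. So $F=T+J$ is connected and has degrees two and four. The
edges of $J$ form vertex-disjoint paths and cycles, and every cycle consists of
at least two passed vertices. We will declare one vertex of each cycle to be
its \bemph{anchor}. Passed vertices that are not anchors are \bemph{regular}.

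There is an Eulerian tour of $F$ in which the two edges of $J$ at every regular
vertex form a visit. To obtain it, replace each path of $J$ by a single edge
and each cycle of $J$ by a loop at its anchor. Together with $T$, this gives a
connected graph with even degrees. Take an Eulerian tour of it and undo the
replacements.

Let $v$ have degree four in $F$. A partition of its four edges into two pairs
is \emph{admissible} unless $v$ is regular and the two edges of $J$ form a
pair. For $w\colon E\to[0,1]$, take the lighter edge of each pair and add the
two weights. Let $\varphi_v(w)$ be the maximum of this sum over all admissible
partitions. If $v$ has degree two in $F$, let $\varphi_v(w)$ be the total
weight of its two edges. In Section~\ref{ssec:visits}, we will see that a visit
of weight at most $\varphi_v(w)$ is always available.

\begin{lemma}
\label{lem:join}
We can compute $J$ and the anchors such that, for all $w\in\W$,
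\[
w(J)\lesssim w(x)/2\qquad\text{and}\qquad\sum_v\varphi_v(w)\lesssim2w(x).
\]
\end{lemma}

\begin{proof}
Fix $w$, $v$, and $\theta$, and let $d$, $m$, $q$, and $a$ be as before. Let
$i$ be the number of light edges of $J$ at $v$. If $d=2$, we use three more
variables with values in $\{0,1\}$: $p$ indicates that $v$ is passed, $\chi$
that $v$ is an anchor, and $i_1$ that $v^1$ is matched by a light edge of $J$.

Consider the two edges whose weights add up to $\varphi_v(w)$. We claim that
the number of light edges among them is at least the following.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|cccc}
&m=0&m=1&m=2&m=3\\\hline
d=1&i&1+i\\
d=2,\ q\le\frac12&i-\chi i_1&1&2-\chi\\
d=2,\ q>\frac12&\frac i2&1+\frac{i-p}2&2+\frac{i-2p}2\\
d=3&i&1&1+i&2
\end{array}
\]
If $v$ has degree two in $F$, then the number is $m+i$. This covers $d=1$, and
it covers $d=2$ with $p=0$, where $i=\chi=0$. Otherwise, it is the number of
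pairs of the maximizing partition that contain a light edge. This is at least
$\lceil(m+i)/2\rceil$, which gives the last two rows. Since $i-i_1\le
\min\{i,1\}$, it also gives the second row for anchors. At a regular vertex,
each pair consists of an edge of $T$ and an edge of $J$. Then the number is at
least $\max\{m,i\}$, which completes the second row.

Suppose that the anchors are chosen independently and uniformly on the cycles
of $J$. Then $\Ex\chi\le p/2$ and $\Ex[\chi i_1]\le i_1/2$. Replace $\chi$ and
$\chi i_1$ in the table by these bounds, subtract the entries from $2$,
integrate over $\theta$, and sum over $v$. The result is an affine function
$c_w(M)$, in which every edge has a coefficient of absolute value $O(1)$, and
$\Ex\sum_v\varphi_v(w)\le c_w(M)$.

At the point $y$, the linear functions $i$, $p$, and $i_1$ take the values $q$,
$1/2$, and $a/2$, respectively. These values turn the table into that of $K$.
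Therefore,
\[
c_w(y)=\sum_vf_v^w(T\cap\delta(v),\alpha_v)\lesssim2w(x).
\]
Also $w(J)$ is a linear function of $M$, with value $w(x)/2$ at $y$. We apply
Lemma~\ref{lem:matching} to (the linear parts of) these $2|\W|$ functions to
obtain $M$. Then we apply Lemma~\ref{lem:select} to choose the anchors. A cycle
of $J$ influences $\sum_v\varphi_v(w)$ only through the increase of
$\varphi_v(w)$ at its anchor, which is at most $2$. So the error of this last
step is $O(\sqrt{n\ln(2|\W|)})=o(n)$.
\end{proof}

\subsection{Selecting the Visits}
\label{ssec:visits}

Different criteria may prefer different visits, and the decision at one vertex
affects which visits are available at the others. We therefore decide in
rounds and give more influence to the criteria that have fared badly so far.

\begin{lemma}
\label{lem:visits}
We can compute an Eulerian tour of $F$ and a visit $P_v$ of every vertex $v$
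such that $\sum_vw_i(P_v)\lesssim2w_i(x)$ for all $i\in[k]$.
\end{lemma}

\begin{proof}
We start with the tour of Section~\ref{ssec:join} and process each vertex once.
A vertex $v$ of degree four divides the current tour into two closed walks. The
first and the last edge of each walk form a pair. By reversing one walk if
necessary, we can turn any edge of one pair and any edge of the other pair into
a visit of $v$. This leaves the visits of all other vertices unchanged as
unordered pairs. In particular, earlier selections remain valid, and $v$ still
has its initial visits when its turn comes. The two edges of a visit lie in
different pairs, so the partition is admissible. Hence, for any weight function
$w$ of our choice, we can select $P_v$ with $w(P_v)\le\varphi_v(w)$. For
vertices of degree two, this is trivial.

Let $\xi_v(w)=\varphi_v(w)-\sum_{e\in\delta(v)}x_ew(e)\in[-2,2]$. By
Lemma~\ref{lem:join}, $\sum_v\xi_v(w)\lesssim0$ for all $w\in\W$. Let
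$B=\lceil n^{1/3}\rceil$. We apply Lemma~\ref{lem:select} to a uniformly random
assignment of the vertices to $B$ groups. This yields a partition
$V_1,\dots,V_B$ with $|V_j|\le2n/B$ and
\begin{equation}
\label{eq:groups}
\sum_{v\in V_j}\xi_v(w)\le\frac1B\sum_{v\in V}\xi_v(w)+O(\sqrt L\,n^{5/8})
\qquad\text{for all }j\in[B],\ w\in\W .
\end{equation}
In round $j$, we take $\lambda_j$ from Lemma~\ref{lem:mw} and process the
vertices of $V_j$ with the weight function $\bar w_j=\sum_i\lambda_j(i)w_i$.
Then we reveal the vector $g_j$ given by
\[
g_j(i)=\sum_{v\in V_j}\Bigl(w_i(P_v)-\sum_{e\in\delta(v)}x_ew_i(e)\Bigr).
\]
We have $|g_j(i)|\le4n/B$ and
$\lambda_j\cdot g_j\le\sum_{v\in V_j}\xi_v(\bar w_j)$.

If $F_e$ denotes the multiplicity of $e$ in $F$, then
$|\xi_v(w)-\xi_v(w')|\le\sum_{e\in\delta(v)}(x_e+F_e)|w(e)-w'(e)|$, and the
coefficients on the right sum to at most $6$. Averaging $L$ criteria sampled
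from $\lambda_j$ thus shows that some $w\in\W$ satisfies
\[
\sum_{v\in V_j}\xi_v(\bar w_j)\le\sum_{v\in V_j}\xi_v(w)+6|V_j|/\sqrt L .
\]
Together with~\eqref{eq:groups} and $Bn^{5/8}=o(n)$, this gives
$\sum_j\lambda_j\cdot g_j\lesssim0$. The error term of Lemma~\ref{lem:mw} is
$O(n\sqrt{\ln(2k)/B})=o(n)$. So $\sum_jg_j(i)\lesssim0$ for every $i$, as
claimed.
\end{proof}

\subsection{The Approximation Ratio}

\begin{theorem}
\label{thm:round}
Let $\gamma\in[\frac12,1)$ and $\varepsilon>0$. There are constants $L$ and
$n_0$ such that, for $n\ge n_0$ and $k\le\exp(n^{1/4})$,
Algorithm~\ref{algo:main} computes in deterministic polynomial time a
Hamiltonian cycle $H$ with
\[
w_i(H)\le\bigl(\gamma+\tfrac12+\varepsilon\bigr)\cdot w_i(x)
\qquad\text{for all }i\in[k].
\]
\end{theorem}

\begin{proof}
Lemmas~\ref{lem:splits} and~\ref{lem:join} give $w_i(F)\lesssim\frac32w_i(x)$.
By Lemmas~\ref{lem:shortcut} and~\ref{lem:visits},
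\[
w_i(H)\lesssim\tfrac32(2\gamma-1)w_i(x)+2(1-\gamma)w_i(x)
=\bigl(\gamma+\tfrac12\bigr)w_i(x).
\]
Since $x(E)=n$, we have $w_i(x)\ge n/R$. We choose first $L$ and then $n_0$ so
large that the error $O(n/\sqrt L)+o(n)$ is at most $\varepsilon n/R$. The
number of tests is at most $2k^{L^2}$, so all steps take polynomial time.
\end{proof}

\begin{corollary}
\label{cor:budget}
For all fixed $\gamma\in[\frac12,1)$ and $\varepsilon>0$, the budgeted version
of \gastsp\ with $k\le\exp(n^{1/4})$ criteria has a deterministic
polynomial-time $(\gamma+\frac12+\varepsilon)$-approximation algorithm.
\end{corollary}

\begin{proof}
If $n<n_0$, we try all Hamiltonian cycles. Otherwise, we search for a point $x$
of the subtour polytope with $w_i(x)\le b_i$ for all $i$ and round it. If there
is no such point, then no Hamiltonian cycle meets the budgets.
\end{proof}

\begin{theorem}
\label{thm:pareto}
For all fixed $\gamma\in[\frac12,1)$ and $\varepsilon>0$, a
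$(\gamma+\frac12+\varepsilon)$-approximate Pareto curve for $k$-criteria
\gastsp\ can be computed deterministically in time $2^{O(k)}$ times a
polynomial in the input size. The polynomial does not depend on $k$.
\end{theorem}

\begin{proof}
If $k>\exp(n^{1/4})$, then $n!=2^{O(k)}$, and we output all Hamiltonian cycles.
Otherwise, we scale the weights as before. Then all Hamiltonian cycles have
weights in $[n/R,n]$. Let $\varepsilon'=\min\{\varepsilon,1\}/3$. We apply
Corollary~\ref{cor:budget} with $\varepsilon'$ to every budget vector whose
entries have the form $(1+\varepsilon')^jn/R$ with
$0\le j\le\lceil\log_{1+\varepsilon'}R\rceil$. There are $2^{O(k)}$ such
vectors. For every Hamiltonian cycle $H'$, one of them satisfies
$w_i(H')\le b_i\le(1+\varepsilon')w_i(H')$ for all $i$. The cycle computed for
it is within a factor of
$(\gamma+\frac12+\varepsilon')(1+\varepsilon')\le\gamma+\frac12+\varepsilon$ of
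$H'$ in every criterion.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Metric TSP with Many Criteria}
\label{sec:hard}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The ratio of Corollary~\ref{cor:budget} stays bounded as $\gamma$ tends to $1$.
Nevertheless, there is no counterpart for $\gamma=1$.

We reduce from \bemph{label cover}. An instance is a bipartite graph with sides
$U$ and $U'$ and without isolated vertices, together with a map
$\pi_{uv}\colon\Sigma\to\Sigma$ for every edge $uv$ with $u\in U$ and
$v\in U'$. A labeling $\sigma\colon U\cup U'\to\Sigma$ satisfies $uv$ if
$\pi_{uv}(\sigma(u))=\sigma(v)$. For every $\zeta>0$, there is a finite
$\Sigma$ for which it is \NP-hard to distinguish whether some labeling
satisfies all edges or every labeling satisfies less than a fraction $\zeta$ of
them~\cite{ALMSS,Raz}. Comparing many neighbors of one vertex at once, as we do
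below, is an idea from Feige's reduction to set cover~\cite{Feige}.

\begin{theorem}
\label{thm:hard}
Let $\beta\ge1$ and $c>0$ be constants. For budgeted \mstsp\ with $k\le n^c$
criteria and positive integer weights, it is \NP-hard to distinguish whether
some Hamiltonian cycle meets all budgets or every Hamiltonian cycle exceeds
some budget by a factor of more than $\beta$.
\end{theorem}

\begin{proof}
Fix an integer $M>8\beta$, and take a label cover instance for $\zeta=M^{-5}$.
Let $Q$ be a fixed $2|\Sigma|$-edge-connected graph of finite girth at least
$2M$. It exists by Erd\H{o}s' theorem on graphs of large girth and Mader's
theorem on highly connected subgraphs. By the theorem of Tutte and
Nash-Williams, it has edge-disjoint spanning trees $T_s$, $s\in\Sigma$ (see
Diestel~\cite{Diestel} for these three theorems). Let $N\ge2M$ be its number of
vertices. The set $V$ consists of a copy $V_u$ of the vertices of $Q$ for every
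$u\in U$ and of at least one further vertex.

For $u\in U$ and a set $Z$ of at most $MN$ edges of $Q$, we define a weight
function $d_{u,Z}$. Give length $M$ to the edges of $Z$ and length $1$ to the
other edges of $Q$. Inside $V_u$, let $d_{u,Z}$ be the minimum of $M$ and the
shortest-path distance. Edges leaving $V_u$ get weight $M$, and edges outside
$V_u$ get weight $0$. These weights satisfy triangle inequality. The
\emph{list} of $Z$ is
\[
\Lambda(Z)=\{s\in\Sigma\mid|Z\cap T_s|>N/M\}.
\]
It has at most $M^2$ elements since the trees are disjoint.

Consider a vertex $v\in U'$, neighbors $u_1,\dots,u_M$ of $v$ (not necessarily
distinct), and sets $Z_1,\dots,Z_M$ as above such that the sets
$\pi_{u_jv}(\Lambda(Z_j))$ are pairwise disjoint. For every such choice, we
introduce the criterion $\sum_jd_{u_j,Z_j}$ with budget $7MN$. The number $k$
of criteria is polynomial, and we add enough further vertices to ensure
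$k\le n^c$.

Assume that $\sigma$ satisfies all edges. Let $H$ visit each $V_u$
consecutively, in a depth-first order of $T_{\sigma(u)}$. We always have
$d_{u,Z}(H)\le M(N+1)\le2MN$. If $\sigma(u)\notin\Lambda(Z)$, then
$T_{\sigma(u)}$ has length at most $2N$, and $d_{u,Z}(H)\le4N+2M\le5N$. In
every criterion, at most one index $j$ has $\sigma(u_j)\in\Lambda(Z_j)$, since
this implies $\sigma(v)\in\pi_{u_jv}(\Lambda(Z_j))$. Hence, $H$ meets all
budgets.

Conversely, assume that some $H$ has weight less than $M^2N$ in every
criterion. For each edge of $H$ inside $V_u$ whose endpoints are joined by a
path of fewer than $M$ edges in $Q$, put the edges of this path into a set
$Z_u$. The path is unique because of the girth, and $|Z_u|\le MN$. With respect
to $Z_u$, every path between the endpoints of an edge of $H$ inside $V_u$ has
length at least $M$. So every edge of $H$ with an endpoint in $V_u$ has weight
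$M$ under $d_{u,Z_u}$, and $d_{u,Z_u}(H)\ge MN$.

It follows that no $v\in U'$ has $M$ neighbors $u$ whose sets
$\pi_{uv}(\Lambda(Z_u))$ are pairwise disjoint. Since neighbors may be
repeated, no list $\Lambda(Z_u)$ is empty. For each $v$, take a maximal family
of pairwise disjoint sets $\pi_{uv}(\Lambda(Z_u))$, and let $\Lambda_v$ be its
union. Then $|\Lambda_v|\le M^3$, and $\Lambda_v$ meets
$\pi_{uv}(\Lambda(Z_u))$ for every neighbor $u$ of $v$. Labels drawn
independently and uniformly from the sets $\Lambda(Z_u)$ and $\Lambda_v$
satisfy each edge with a probability of at least $M^{-5}=\zeta$. So some
labeling satisfies a fraction of at least $\zeta$ of the edges.

Finally, we make the weights positive by replacing each criterion $w$ by $nw+1$
and its budget by $n(7MN+1)$. The gap becomes
$(M^2N+1)/(7MN+1)\ge M/8>\beta$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Concluding Remarks}
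%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Comparing the Approximation Ratios}
\label{ssec:compare}

For $\gamma\in(\frac12,1)$, let us omit the $\varepsilon$ and write each ratio
as $1+(2\gamma-1)\cdot c$. Our algorithm has $c=\frac12$. The four bounds of
Manthey and Ram have
\[
c=\frac{\gamma}{2\gamma-1},\qquad\frac1{2\gamma^2-2\gamma+1},\qquad
\frac{\gamma^2+1}{3\gamma^2-2\gamma+1},\qquad
\frac{2\gamma}{1+3\gamma-4\gamma^2}.
\]
The first three values exceed $1$, and the last exceeds $\frac23$. In
particular, we more than halve the excess of their deterministic ratio over $1$
on the whole interval. The two bounds of B\"ockenhauer et al.\ have
$c=\frac1{3\gamma^2-2\gamma+1}>\frac12$ and $c=\frac1{3-3\gamma}>\frac23$.

\subsection{Open Problems}

We have no matching lower bound for $\gamma<1$. Lemma~\ref{lem:shortcut} is
wasteful when a shortcut replaces three or more edges of similar weight, and it
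would be interesting to exploit this to get below $\gamma+\frac12$. We also do
not know whether our ratio can be achieved in time polynomial in
$1/\varepsilon$ for fixed $k$.

More generally, does every approximation ratio for single-criterion \gastsp\
carry over to a constant number of criteria, up to an additive $\varepsilon$?
Theorem~\ref{thm:hard} shows that, for $\gamma=1$, no such transfer is possible
to polynomially many criteria unless $\mathsf P=\NP$.

\end{document}
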